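\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Haken homology spheres from null-homotopic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sisto's theorem that there are Haken hyperbolic homology spheres with any Casson invariant and with a Heegaard splitting of any genus $g\geq 3$ and any distance $n\geq 3$.

No incompressible surface has to be constructed. We start from a union of two trefoil exteriors and twist along null-homotopic curves, so that the fundamental group continues to surject onto an amalgam. The distance is computed by two elementary arguments about arcs.
\end{abstract}

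\maketitle

\section{Introduction}

A Heegaard splitting determines two sets of curves on the splitting surface, consisting of those that bound discs on one side or on the other. The distance between these sets in the curve graph is the \emph{Heegaard distance}, introduced by Hempel \cite{He}. Distance at least $3$ excludes essential spheres and tori, but it leaves room for incompressible surfaces of higher genus. (A closed orientable irreducible $3$--manifold is \emph{Haken} when it contains a closed orientable incompressible surface of positive genus.)

Sisto showed that such surfaces occur at every distance from $3$ on, even when homology gives no reason for them to exist. The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{Si}}]\label{thm:main}
For all integers $g\geq 3$, $n\geq 3$ and $k$, some closed oriented $3$--manifold
\begin{itemize}
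\item is Haken,
\item is an integer homology sphere,
\item is hyperbolic,
\item admits a genus $g$ Heegaard splitting of distance exactly $n$, and
\item has Casson invariant $k$.
\end{itemize}
\end{thm}

The proof in \cite{Si} starts from $S^3$ and composes the gluing map with partial pseudo-Anosovs, producing a path with large subsurface projections between the disc sets. It then builds a surface out of the path and rules out compression discs for that surface.

We keep the idea of composing partial pseudo-Anosovs, but we start from a homology sphere $M_0$ made of two trefoil exteriors. Its fundamental group is already an amalgam, and its Casson invariant is already $k$. We modify the gluing only by commutators of Dehn twists along separating curves that are null-homotopic in $M_0$. The homology and the Casson invariant do not change, and the new fundamental group surjects onto $\pi_1(M_0)$. So the new manifold is Haken as soon as it is irreducible, and all that is left is to arrange the distance. For this we need neither the Bounded Geodesic Image Theorem, nor hyperbolicity of curve graphs, nor geodesic axes, nor the description of discs in $I$--bundles, all of which enter in \cite{Si}. The only non-elementary fact about curve graphs that we use is that pseudo-Anosovs have unbounded orbits. On the other hand, we do not recover the criterion of \cite{Si} that exhibits an explicit incompressible surface.

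Several of the ingredients have precedents. Boileau and Wang \cite{BW} used surgery on null-homotopic knots to produce degree one maps, and Haken hyperbolic manifolds are obtained from splices in examples of Ruberman, described in \cite{CL}. Our computation of the Casson invariant is a case of Morita's theorem \cite{Mo}, which was combined with the trefoil to prescribe that invariant in \cite{LMW}. Large projections were used to obtain exact distances in \cite{IJK,BM,QZG,Jo}. In particular, Johnson \cite{Jo} found Haken manifolds with splittings of any positive even distance. The arguments of Section \ref{sec:paths} adapt known ones, which we indicate there.

\section{Paths between disc sets}\label{sec:paths}

\subsection{Background and conventions}

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\geq 3$. Curves are simple, closed and essential, and are considered up to isotopy. In this section we represent them by geodesics of a fixed hyperbolic metric, so that they form no bigons. A \emph{path} is a sequence of curves in which consecutive terms are distinct and disjoint, and $d$ is the resulting distance. If $V$ is a handlebody with boundary $\Sigma$, its \emph{disc set} $\calD(V)$ consists of the curves that bound discs in $V$.

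For a non-separating curve $t$, let $\Sigma_t$ be the compact surface obtained by cutting along $t$. Its arc and curve graph has a vertex for each isotopy class of essential arcs or non-peripheral curves, with edges recording disjointness. We write $d_t$ for the distance in this graph. A curve $x\neq t$ either lies in $\Sigma_t$ or is cut by $t$ into essential arcs. We call this curve, or these arcs, the \emph{$t$--pieces} of $x$; they make up its subsurface projection. We need two standard facts.
\begin{enumerate}
\item[(A)] If an essential arc or curve of $\Sigma_t$ crosses a curve of $\Sigma_t$ at most once, then the two are at distance at most $2$. (If they cross once, the frontier of a regular neighborhood of their union has an essential component.)
\item[(B)] If $\phi$ is a pseudo-Anosov of $\Sigma_t$, then $d_t(u,\phi^j(v))\to\infty$ for all curves $u,v$ of $\Sigma_t$. See \cite[Proposition 4.6]{MM1} for the curve graph and \cite[Lemma 2.2]{MM2} for the comparison with $d_t$.
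\end{enumerate}

\subsection{Large projections}

The inductive step below is the idea of Leininger's proof of the Behrstock inequality, see \cite{Ma}.

\begin{lemma}\label{lem:distance}
Let $t_0,\dots,t_n$, with $n\geq 2$, be a path of non-separating curves such that $d_{t_i}(t_{i-1},t_{i+1})\geq 5$ for $0<i<n$. Suppose that the curve $x$ has a $t_1$--piece within distance $1$ of $t_0$, and that the curve $y$ has a $t_{n-1}$--piece within distance $1$ of $t_n$. Then $d(x,y)\geq n$.
\end{lemma}

\begin{proof}
Otherwise there are curves $x=x_1,x_2,\dots,x_n=y$ with consecutive terms equal or disjoint. We claim that for $1\leq i\leq n-1$ the curve $x_i$ has a $t_i$--piece $\alpha_i$ with $d_{t_i}(t_{i-1},\alpha_i)\leq 2$.

This holds for $i=1$. If it holds for some $i\leq n-2$, then $d_{t_i}(\alpha_i,t_{i+1})\geq 3$, so $\alpha_i$ crosses $t_{i+1}$ at least twice by (A). The subarc $\beta$ of $\alpha_i$ between two consecutive crossings is a $t_{i+1}$--piece of $x_i$ that misses $t_i$. Since $x_i$ crosses $t_{i+1}$, we have $x_{i+1}\neq t_{i+1}$, so $x_{i+1}$ has a $t_{i+1}$--piece. This piece equals or misses $\beta$, and hence it can serve as $\alpha_{i+1}$. The claim follows.

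Finally, $\alpha_{n-1}$ equals or misses each $t_{n-1}$--piece of $y$. Therefore $d_{t_{n-1}}(t_{n-2},t_n)\leq 2+1+1$, contrary to the hypothesis.
\end{proof}

\subsection{Projecting discs}

The next condition will let us apply Lemma \ref{lem:distance} to an entire disc set.

\begin{defn}
Let $V$ be a handlebody with boundary $\Sigma$, and let $a,p$ be disjoint non-separating curves with $a\in\calD(V)$. Let $V_a$ be the handlebody of genus $g-1$ obtained by cutting $V$ along a disc bounded by $a$. We call $(a,p)$ an \emph{anchor} for $V$ if $p$ lies in no proper free factor of $\pi_1(V_a)$.
\end{defn}

Outermost disc arguments like the following one appear in \cite[Section 3]{IJK} and \cite[Section 4]{Jo}. For general results on projections of disc sets, see \cite{Li,MS}.

\begin{lemma}\label{lem:anchor}
If $(a,p)$ is an anchor for $V$, then every $m\in\calD(V)$ is distinct from $p$ and has a $p$--piece within distance $1$ of $a$.
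\end{lemma}

\begin{proof}
The curve $p$ is non-trivial in $\pi_1(V_a)\leq\pi_1(V)$, so $m\neq p$. We are done if $m$ does not cross $a$, so assume that it does.

Choose discs $D_a,D_m$ bounded by $a,m$ that meet only in arcs, and write $\partial V_a=\Sigma_a\cup D^+\cup D^-$, where $D^\pm$ are the two copies of $D_a$. An outermost arc in $D_m$ cuts off a disc $D$ that is properly embedded in $V_a$. Its boundary consists of an $a$--piece $\omega$ of $m$ and an arc in, say, $D^+$.

Suppose that $\partial D$ is inessential in $\partial V_a$. Then $\omega$ and an arc of $\partial D^+$ bound a disc $B\subset\Sigma_a\cup D^-$. As there are no bigons, $B$ contains $D^-$. An $a$--piece of $m$ that starts on $\partial D^-$ is trapped in the annulus $B-\mathring D^-$. It cannot return to $\partial D^-$ without forming a bigon, so it ends on $\partial D^+$. Counting $\omega$ as well, we find more endpoints on $\partial D^+$ than on $\partial D^-$. This is absurd, since both numbers are $|m\cap a|$.

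So $D$ is an essential disc of $V_a$. If $p$ missed $\partial D$, it would lie in a proper free factor of $\pi_1(V_a)$. The same would be true if it crossed $\partial D$ once, since it would then belong to a basis, and the rank is at least $2$. Hence $p$ crosses $\partial D$ at least twice, necessarily along $\omega$. The subarc of $\omega$ between two consecutive crossings is a $p$--piece of $m$ that misses $a$.
\end{proof}

\section{Null-homotopic twists}\label{sec:twists}

\subsection{Heegaard splittings and surgery}

We use three classical facts about closed oriented $3$--manifolds. We write $\tau_x$ for the Dehn twist along $x$ and $\lambda$ for the Casson invariant.
\begin{enumerate}
\item[(C)] A manifold with a Heegaard splitting of distance at least $3$ is irreducible, contains no incompressible torus and is not Seifert fibered \cite{He}. If it is also Haken, it is therefore hyperbolic \cite{Th1}.
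\item[(D)] An irreducible manifold is Haken if its fundamental group acts on a tree without inversions and without a global fixed point. This goes back to Stallings; see \cite[Proposition 2.3.1]{CS}. It applies whenever the group surjects onto a \emph{non-trivial amalgam}, meaning $A*_CB$ with $A\neq C\neq B$.
\item[(E)] Let $K$ be a curve on a closed surface $F$ in a homology sphere $Y$, and suppose that $K$ has linking number $0$ with a parallel copy in $F$. Cutting along $F$ and regluing by $\tau_K^j$ amounts to $1/j$--surgery on $K$, for the appropriate convention on the direction of twists. The result is a homology sphere, and by Casson's surgery formula \cite{AM} its Casson invariant is
$$\lambda(Y)+\tfrac j2\,\Delta_K''(1).$$
Here $\Delta_K$ is the normalised symmetric Alexander polynomial, which is determined by a Seifert form of $K$.
\end{enumerate}

For the rest of the section, fix a Heegaard splitting $M_0=V\cup_\Sigma W$ of a homology sphere. For a mapping class $\phi$ of $\Sigma$, let $M(\phi)$ be the manifold obtained by gluing $\partial W$ to $\partial V$ via $\phi$, with the orientation of $V$. Its disc sets in $\Sigma=\partial V$ are $\calD(V)$ and $\phi(\calD(W))$.

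\begin{defn}\label{defn:gamma}
A curve on $\Sigma$ is \emph{null} if it is null-homotopic in $M_0$. We denote by $\Gamma$ the group generated by the commutators $[\tau_x,\tau_y]$, where $x$ and $y$ are separating null curves.
\end{defn}

\subsection{What the twists preserve}

\begin{lemma}\label{lem:preserve}
For every $\phi\in\Gamma$, the manifold $M(\phi)$ is a homology sphere, $\lambda(M(\phi))=\lambda(M_0)$, and $\pi_1(M(\phi))$ surjects onto $\pi_1(M_0)$.
\end{lemma}

\begin{proof}
A twist along $x$ changes a loop by inserting copies of $x^{\pm1}$. If $x$ is null, this does not affect the homotopy class of the loop in $M_0$. Hence all curves in $\calD(V)\cup\phi(\calD(W))$ are null. Since $\pi_1(M(\phi))$ is obtained from $\pi_1(\Sigma)$ by killing these curves, the surjection $\pi_1(\Sigma)\to\pi_1(M_0)$ factors through it.

Now let $\psi$ be any mapping class acting trivially on $H_1(\Sigma)$, and let $u$ be empty or a knot in the interior of $V$. Then $H_1(M(\psi)-u)$ is the quotient of $H_1(V-u)$ by the classes of the curves in $\psi(\calD(W))$, and this quotient does not depend on $\psi$. So $M(\psi)$ is a homology sphere, and linking numbers of knots in $V$ are the same in $M(\psi)$ as in $M_0$.

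A separating curve $x$ bounds a subsurface of $\Sigma$, which we can push into $V$. Its Seifert form is therefore independent of $\psi$, and (E) gives a number $e_x$, also independent of $\psi$, with
$$\lambda(M(\tau_x^{\pm1}\psi))=\lambda(M(\psi))\pm e_x.$$
Twists along separating curves act trivially on $H_1(\Sigma)$, so we can apply this formula repeatedly, building $\phi$ one twist at a time. The four contributions of each commutator cancel.
\end{proof}

\subsection{Finding partial pseudo-Anosovs}

\begin{lemma}\label{lem:pA}
For every non-separating null curve $s$, some element of $\Gamma$ fixes $s$ and restricts to a pseudo-Anosov of $\Sigma_s$.
\end{lemma}

\begin{proof}
The boundary of any one-holed torus containing $s$ is separating. It is also null, because it is the commutator of $s$ with another loop. Let $x$ be such a boundary, and let $y$ be its image under a high power of any pseudo-Anosov of $\Sigma_s$. Then $y$ is another such boundary, and $x,y$ fill $\Sigma_s$ by (B).

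Let $i>0$ be their intersection number. By Thurston's construction (\cite{Th2}, \cite[Theorem 14.1]{FM}), a word in $\tau_x,\tau_y$ is pseudo-Anosov on $\Sigma_s$ if the same word in the matrices
$\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\-i&1\end{smallmatrix}\right)$
has trace greater than $2$. For $[\tau_x,\tau_y]$ the trace is $2+i^4$.
\end{proof}

\section{Construction of the manifolds}

\subsection{Gluing two trefoil exteriors}

Let $E,E'$ be two copies of the exterior of the trefoil.

\begin{lemma}\label{lem:model}
For every $k$ there is a homology sphere $M_0$, obtained by gluing $E$ to $E'$ along their boundaries, such that $\lambda(M_0)=k$ and $\pi_1(M_0)$ is a non-trivial amalgam.
\end{lemma}

\begin{proof}
The boundary of $E$ is incompressible and $\pi_1(E)$ is not abelian, so every gluing gives a non-trivial amalgam. The gluing that interchanges meridians and longitudes gives a homology sphere $Y$, the splice. The longitude $K\subset\partial E$ bounds a Seifert surface of the trefoil in $E$. Loops on this surface are null-homologous in $E$, so its Seifert form is the same in $Y$ as in $S^3$. Hence $\Delta_K(t)=t-1+t^{-1}$ and $\Delta_K''(1)=2$. By (E), it suffices to reglue along $\partial E$ by $\tau_K^j$ with $j=k-\lambda(Y)$.
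\end{proof}

\subsection{Choosing the splitting}

We will recognise anchors using Whitehead's lemma \cite{Wh,St}. Given a cyclically reduced word $w$ in a basis $z_1,\dots,z_r$ of a free group, form the graph with vertices $z_i^{\pm1}$ in which $u$ is joined to $v^{-1}$ whenever $v$ follows $u$ cyclically in $w$. The lemma says that if $w$ lies in a proper free factor, then this graph is disconnected or has a cut vertex. For a word
\begin{equation}\label{eq:word}
z_1^{e_1}z_2^{e_2}\cdots z_r^{e_r},\qquad r\geq 2,\quad e_1,\dots,e_r\geq 2,
\end{equation}
the graph is the cycle through $z_1^{-1},z_1,z_2^{-1},z_2,\dots,z_r^{-1},z_r$. So such a word lies in no proper free factor.

\begin{lemma}\label{lem:splitting}
For every $g\geq 3$, the manifold $M_0$ of Lemma \ref{lem:model} has a genus $g$ splitting $V\cup_\Sigma W$ with anchors $(a,p)$ for $V$ and $(b,q)$ for $W$, where $p$ and $q$ are disjoint, null, and linearly independent in $H_1(\Sigma;\Z/2)$.
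\end{lemma}

\begin{proof}
We will arrange that $p$ and $q$ are represented by words of the form \eqref{eq:word} in suitable bases of $\pi_1(V_a)$ and $\pi_1(W_b)$, respectively.

\emph{Genus $3$.} The exterior $E$ is the union of two solid tori along an annulus, which winds three times around one of them and twice around the other. Let $N$ be a regular neighborhood in $E$ of a spanning arc of the annulus. Then $H=\overline{E-N}$ consists of two solid tori glued along a disc. So it is a handlebody of genus $2$, and the core curve of the tube $H\cap N$ represents $z_1^3z_2^2$ in $\pi_1(H)$. Write $E'=H'\cup N'$ in the same way, with $N\cap N'=\emptyset$, and set
$$V=H\cup N',\qquad W=H'\cup N.$$
These are handlebodies of genus $3$, and their common boundary $\Sigma$ is the torus $\partial E$ with two tubes attached. Let $b,p$ be parallel core curves of the tube around $N$, and let $a,q$ be parallel core curves of the tube around $N'$. All four bound discs in $N$ or $N'$, and $p\cup q$ does not separate $\Sigma$. Moreover, $V_a$ and $W_b$ deformation retract to $H$ and $H'$. Hence all the requirements hold.

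\emph{Higher genus.} Choose $g-3$ disjoint arcs in $\Sigma$ from $p$ to $q$, with interiors missing all four curves. Thicken them to small balls, each meeting $\Sigma$ in a disc and each of $p,q$ in one arc. At every ball, take the connected sum of $(M_0,\Sigma,p,q)$ with $(S^3,T,p',q')$, where $T$ is a Heegaard torus and $p',q'$ are parallel $(2,3)$--curves on $T$.

Each sum stabilises the splitting and leaves $a,b$ alone. It changes $p,q$ only inside a ball, so they remain null. They also remain disjoint from each other and from $a,b$, and they remain independent because their components in the homology of the old surface are unchanged. Each of $V_a,W_b$ is boundary summed with a solid torus, around which $p'$ and $q'$ wind two or three times. Thus, after conjugating the old bases to move the basepoints to the ball, the words of $p$ and $q$ are multiplied on the right by the square or the cube of a new generator. They are still of the form \eqref{eq:word}.
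\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $M_0=V\cup_\Sigma W$ and $a,p,q,b$ from Lemmas \ref{lem:model} and \ref{lem:splitting}, and let $\Gamma$ be as in Definition \ref{defn:gamma}. Let $c$ be a curve that bounds a pair of pants together with $p$ and $q$. It is null because $p$ and $q$ are. Its class mod $2$ is $[p]+[q]$, so it is non-separating and distinct from $p$ and $q$. Consider the path $s_0,\dots,s_n$ given by
$$s_0=a,\qquad (s_1,\dots,s_{n-2})=(p,c,p,c,\dots),\qquad s_{n-1}=q,\qquad s_n=b.$$
By Lemma \ref{lem:pA} and (B), for $0<i<n$ there is $\phi_i\in\Gamma$ that fixes $s_i$ and satisfies
$$d_{s_i}(s_{i-1},\phi_i(s_{i+1}))\geq 5.$$
We show that $M(\phi)$ has the required properties, where $\phi=\phi_1\cdots\phi_{n-1}$.

Set $t_0=s_0$ and $t_i=\phi_1\cdots\phi_{i-1}(s_i)$ for $1\leq i\leq n$. For $0<i<n$, the map $\phi_1\cdots\phi_{i-1}$ carries $(s_{i-1},s_i,\phi_i(s_{i+1}))$ to $(t_{i-1},t_i,t_{i+1})$. Hence $t_0,\dots,t_n$ is a path with $d_{t_i}(t_{i-1},t_{i+1})\geq 5$. It joins $a\in\calD(V)$ to $\phi(b)\in\phi(\calD(W))$, so the genus $g$ splitting of $M(\phi)$ has distance at most $n$. The pairs $(t_0,t_1)=(a,p)$ and $(t_n,t_{n-1})=(\phi(b),\phi(q))$ are anchors for the two handlebodies of $M(\phi)$. By Lemmas \ref{lem:anchor} and \ref{lem:distance}, the distance is therefore exactly $n$.

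By Lemma \ref{lem:preserve}, $M(\phi)$ is a homology sphere with Casson invariant $k$, and its fundamental group surjects onto a non-trivial amalgam. Since $n\geq 3$, it is irreducible by (C). It is then Haken by (D), and hyperbolic by (C).\qed

\begin{thebibliography}{LMW}

\bibitem[AM]{AM} S. Akbulut and J. McCarthy, \emph{Casson's invariant for oriented homology $3$--spheres: an exposition}, Mathematical Notes 36, Princeton University Press, 1990.

\bibitem[BM]{BM} J. Birman and W. Menasco, \emph{The curve complex has dead ends}, arXiv:1210.6698.

\bibitem[BW]{BW} M. Boileau and S. Wang, \emph{Non-zero degree maps and surface bundles over $S^1$}, J. Differential Geom. 43 (1996), 789--806.

\bibitem[CL]{CL} T. Cheetham-West and K. L\^e, \emph{Detecting embedded surfaces using finite quotients}, arXiv:2603.22543.

\bibitem[CS]{CS} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of $3$--manifolds}, Ann. of Math. 117 (1983), 109--146.

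\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[He]{He} J. Hempel, \emph{$3$--manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem[IJK]{IJK} A. Ido, Y. Jang and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, arXiv:1210.7627.

\bibitem[Jo]{Jo} J. Johnson, \emph{Non-uniqueness of high distance Heegaard splittings}, arXiv:1308.4599.

\bibitem[Li]{Li} T. Li, \emph{Images of the disk complex}, Geom. Dedicata 158 (2012), 121--136.

\bibitem[LMW]{LMW} A. Lubotzky, J. Maher and C. Wu, \emph{Random methods in $3$--manifold theory}, arXiv:1405.6410.

\bibitem[Ma]{Ma} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010), 1468--1480.

\bibitem[MM1]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. 138 (1999), 103--149.

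\bibitem[MM2]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem[MS]{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem[Mo]{Mo} S. Morita, \emph{Casson's invariant for homology $3$--spheres and characteristic classes of surface bundles I}, Topology 28 (1989), 305--323.

\bibitem[QZG]{QZG} R. Qiu, Y. Zou and Q. Guo, \emph{The Heegaard distances cover all non-negative integers}, arXiv:1302.5188.

\bibitem[Si]{Si} A. Sisto, \emph{Many Haken Heegaard splittings}, arXiv:1611.00066.

\bibitem[St]{St} J. Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric group theory down under, de Gruyter, 1999, 317--330.

\bibitem[Th1]{Th1} W. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

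\bibitem[Th2]{Th2} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\bibitem[Wh]{Wh} J. H. C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. 41 (1936), 48--56.

\end{thebibliography}

\end{document}
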